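\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Multivariate Narayana Polynomials]{Multivariate Narayana Polynomials:\\
Random Flights, Domb Polynomials, and a Capacity Obstruction to Hankel Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

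\begin{document}

\begin{abstract}
The Narayana polynomials of types $A$ and $B$, and the continuous family joining them, are the even moments of a random flight with two steps. They are known to be coefficientwise Hankel-totally positive. We prove that, for every value of the interpolation parameter $\theta\ge0$, the moment polynomials of a flight with $N$ independent step lengths have this property if and only if $N\le2$.

In every even dimension, and for every irrational $\theta$, we also classify all flights with repeated step lengths: once two different lengths occur, only the two-step flight has the property. In particular, the Domb polynomials are not coefficientwise Hankel-totally positive. For all large $r$ they have a Hankel minor of order $r$ whose modulus at $-1$ exceeds its value at $1$ by a factor $(\sqrt5/2-\varepsilon)^{r^2}$. It also follows that the Narayana transformations, which preserve coefficientwise Hankel positivity of order two, do not preserve it in all orders.

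The proofs rest on a new necessary condition for coefficientwise Hankel total positivity, expressed through Stahl's set of minimal logarithmic capacity. We control this set by means of the monodromy of products of Bessel functions.
\end{abstract}
\maketitle

\section{Introduction}

For $\theta\ge0$, consider the kernel and the row polynomials
\begin{equation}\label{eq:kernel}
K_{n,k}^{(\theta)}=\binom nk\frac{(\theta+1)_n}{(\theta+1)_k(\theta+1)_{n-k}},
\qquad
P_n^{(\theta)}(t)=\sum_{k=0}^nK_{n,k}^{(\theta)}t^k .
\end{equation}
The values $\theta=0$ and $\theta=1$ give the Narayana polynomials of type~$B$ and, up to a shift of index, of type~$A$. A sequence $(P_n)_{n\ge0}$ of real polynomials is \emph{coefficientwise Hankel-totally positive} if no minor of $[P_{i+j}]_{i,j\ge0}$ has a negative coefficient. The two classical Narayana sequences have this property; see Sokal~\cite{Sokal} and Wang--Zhu~\cite{WangZhu}. Zeng proved it for every $\theta\ge0$ in \cite[Theorem~1.2]{ZengClassical}, and for a deformation by Rogers moments in~\cite{ZengRogers}. The last question in~\cite{ZengRogers} asks for multivariate extensions of the interpolation.

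The multinomial form of~\eqref{eq:kernel} provides such an extension of the classical family:
\begin{equation}\label{eq:W}
W_n^{(\theta)}(x_1,\ldots,x_N)=\sum_{k_1+\cdots+k_N=n}\binom{n}{k_1,\ldots,k_N}
\frac{(\theta+1)_n}{(\theta+1)_{k_1}\cdots(\theta+1)_{k_N}}\,x_1^{k_1}\cdots x_N^{k_N}.
\end{equation}
Thus $W_n^{(\theta)}(1,t)=P_n^{(\theta)}(t)$. When $2\theta+2$ is an integer, \eqref{eq:W} is the $2n$th moment of the distance reached by a random flight in $\R^{2\theta+2}$ whose steps have lengths $\sqrt{x_1},\ldots,\sqrt{x_N}$ and independent uniform directions~\cite{Kingman,BSV}. For every $\theta\ge0$, all its Hankel minors are nonnegative at each point of $\R_{\ge0}^N$. We determine when this positivity is coefficientwise.

\paragraph{Independent step lengths.}
Our first result shows that Zeng's theorem cannot be extended by even one variable.

\begin{theorem}\label{thm:generic}
Let $\theta\ge0$. The sequence $\big(W_n^{(\theta)}(x_1,\ldots,x_N)\big)_{n\ge0}$ is coefficientwise Hankel-totally positive in $x_1,\ldots,x_N$ if and only if $N\le2$.
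\end{theorem}

\paragraph{Repeated step lengths and the Domb polynomials.}
Identifying variables merges coefficients, so it might restore positivity. For integers $a,b\ge1$, put
\begin{equation}\label{eq:Wab}
W_n^{a,b}(t)=W_n^{(\theta)}(\underbrace{1,\ldots,1}_{a},\underbrace{t,\ldots,t}_{b}).
\end{equation}
At $\theta=0$ and $a=b=2$ these are the \emph{Domb polynomials}
\begin{equation}\label{eq:Domb}
D_n(t)=\sum_{k=0}^n\binom nk^2\binom{2k}{k}\binom{2n-2k}{n-k}t^k .
\end{equation}
Z.-W.~Sun conjectured that they are coefficientwise log-convex, and Dou and Ren~\cite{DouRen} proved it. Their Hankel total positivity is the corresponding question in all orders.\footnote{We recall the Domb polynomials from the list of empirically Hankel-totally positive sequences in Sokal's lectures~\cite{Sokal}. We have not been able to check that list again; no proof below depends on this attribution.} We work under the hypothesis
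\begin{equation}\label{eq:H}
\theta\text{ is an integer},\qquad\text{or}\qquad\theta\text{ is irrational},\qquad\text{or}\qquad a,b\le2. \tag{H}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\theta\ge0$ and $(a,b)\ne(1,1)$, assume \eqref{eq:H}, and put $t_0=a^2/b^2$. There is a constant $C>1$ such that, for every sufficiently large $r$, some $r\times r$ minor $M(t)$ of $[W_{i+j}^{a,b}(t)]_{i,j\ge0}$ satisfies
\begin{equation}\label{eq:violation}
|M(-t_0)|>C^{r^2}M(t_0)\ge0 .
\end{equation}
In particular, $M(t)$ has a negative coefficient. If $a=b$ is even, any $C\in(1,\sqrt5/2)$ may be used.
\end{theorem}

\begin{corollary}\label{cor:classification}
The Domb polynomials are not coefficientwise Hankel-totally positive. More generally, let $\theta\ge0$ be an integer or irrational, and substitute $d\ge2$ indeterminates into~\eqref{eq:W} with multiplicities $a_1,\ldots,a_d\ge1$. The resulting sequence is coefficientwise Hankel-totally positive if and only if $d=2$ and $a_1=a_2=1$.
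\end{corollary}

The classification thus covers types~$A$ and~$B$ and all even dimensions. It is not complete for rational nonintegral $\theta$, where we treat only $a,b\le2$. Our argument also does not give the least order at which positivity fails.

\paragraph{The capacity obstruction.}
Continued fractions and production matrices give sufficient conditions for coefficientwise Hankel total positivity; see P\'etr\'eolle--Sokal--Zhu~\cite{PSZ}. We use a necessary condition of a different kind. Let $f$ be holomorphic near $\infty$. A compact set $F\subset\C$ is \emph{admissible} for $f$ if its complement is connected and $f$ extends to a single-valued holomorphic function on that complement. Put
\[
\kappa(f)=\inf\{\cp F: F\text{ is admissible for }f\},
\]
where $\cp$ is logarithmic capacity. We say that $f$ is \emph{finitely singular} if it can be continued analytically along every path that avoids a fixed finite set. This holds for every solution of a linear differential equation with polynomial coefficients.

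\begin{theorem}[Capacity criterion]\label{thm:criterion}
Let $f(s)=\sum_{n\ge0}m_ns^{-n-1}$ converge near $\infty$ and be finitely singular. Let $m_n^+$ be the moments of a finite positive measure on a compact set $E\subset\R$ of positive capacity. If $1<C<\kappa(f)/\cp E$, then for every sufficiently large $r$ there are sets $I,J$ of $r$ nonnegative integers with
\[
\big|\det[m_{i+j}]_{i\in I,j\in J}\big|>C^{r^2}\big|\det[m^+_{i+j}]_{i\in I,j\in J}\big|.
\]
\end{theorem}

A polynomial $M$ with nonnegative coefficients satisfies $|M(t)|\le M(|t|)$. Hence, for a coefficientwise Hankel-totally positive sequence $(P_n)$ and any $t\in\C$, the theorem forces
\begin{equation}\label{eq:necessary}
\kappa(f)\le\cp E
\end{equation}
whenever its hypotheses hold with $m_n=P_n(t)$ and $m_n^+=P_n(|t|)$.

Upper bounds for Hankel determinants in terms of capacity go back to P\'olya~\cite{Polya}. The use of products of singular numbers of Hankel operators in rational approximation goes back to Parfenov~\cite{Parfenov}. Here we need a lower bound, which we take from the work of Stahl~\cite{Stahl} and Gonchar--Rakhmanov~\cite{GR}. Comparing all minors at once removes the need for any normality assumption on Pad\'e approximants.

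Section~\ref{sec:capacity} proves the criterion. Section~\ref{sec:Bessel} derives a differential equation for the relevant generating function and shows that certain loops cannot enclose its singularities. Section~\ref{sec:minimal} converts this into a lower bound for the capacity. The main theorems are deduced in Section~\ref{sec:consequences}.

\subsection{Bessel functions and the moment representation}
Throughout, $\theta\ge0$ is fixed. Let $\nu$ be the probability measure on $(-1,1)$ with density proportional to $(1-\xi^2)^{\theta-1/2}$, and set
\begin{equation}\label{eq:IK}
\cI(z)=\sum_{k\ge0}\frac{(z^2/4)^k}{k!\,(\theta+1)_k}=\int e^{z\xi}\,d\nu(\xi),
\qquad
\cK(z)=z^{-\theta}K_\theta(z).
\end{equation}
Here $K_\theta$ is the modified Bessel function of the second kind, considered on the Riemann surface of the logarithm. In particular, $|\cI(z)|\le e^{|\Re z|}$. With $\vartheta=z\,d/dz$, the functions $\cI,\cK$ form a basis of solutions of
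\begin{equation}\label{eq:Bessel}
\vartheta(\vartheta+2\theta)Z=z^2Z .
\end{equation}
We use the following standard facts \cite[Sections 10.17, 10.30, 10.34, 10.40]{DLMF}, in which $c_0,c_1,c_2$ are positive constants and $\delta=\pi(2\theta+1)/4$. As $z\to\infty$, or $y\to+\infty$,
\begin{equation}\label{eq:asymptotics}
\begin{aligned}
\cI(z)&=c_0z^{-\theta-1/2}e^{z}\big(1+O(1/z)\big) &&(|\arg z|\le\pi/4),\\
\cI(\pm iy)&=c_1y^{-\theta-1/2}\big(\cos(y-\delta)+O(1/y)\big),\\
\cK(z)&=c_2z^{-\theta-1/2}e^{-z}\big(1+O(1/z)\big) &&(|\arg z|\le\pi).
\end{aligned}
\end{equation}
If $\theta>0$, then $z^{2\theta}\cK(z)$ has a nonzero limit as $z\to0$ with bounded argument. Finally,
\begin{equation}\label{eq:monodromy}
\cK(e^{\pi i}z)=\lambda\cK(z)+\gamma\cI(z),\qquad \lambda=e^{-2\pi i\theta},\quad\gamma\ne0 .
\end{equation}

Definition~\eqref{eq:W} is equivalent to
\begin{equation}\label{eq:generating}
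\prod_{j=1}^N\cI(\sqrt{x_j}\,z)=\sum_{n\ge0}W_n^{(\theta)}(x_1,\ldots,x_N)\frac{(z^2/4)^n}{n!\,(\theta+1)_n}.
\end{equation}

\begin{lemma}\label{lem:moments}
For $x_1,\ldots,x_N\ge0$, the numbers $W_n^{(\theta)}(x_1,\ldots,x_N)$ are the moments of a probability measure on $\big[0,(\sqrt{x_1}+\cdots+\sqrt{x_N})^2\big]$. In particular, all their Hankel minors are nonnegative.
\end{lemma}
\begin{proof}
The case $N=1$ is a point mass. For two variables we have the Gegenbauer moment formula
\begin{equation}\label{eq:twostep}
W_n^{(\theta)}(y,x)=\int(y+x+2\xi\sqrt{xy})^n\,d\nu(\xi);
\end{equation}
see~\cite{Kingman,ZengClassical}. If $\mu$ represents the moments for $x_1,\ldots,x_{N-1}$, then
\[
W_n^{(\theta)}(x_1,\ldots,x_N)=\sum_{k}K_{n,k}^{(\theta)}W_{n-k}^{(\theta)}(x_1,\ldots,x_{N-1})x_N^k=\int W_n^{(\theta)}(y,x_N)\,d\mu(y).
\]
Insert~\eqref{eq:twostep} and use induction. The last assertion holds for every Stieltjes moment sequence.
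\end{proof}

\section{Hankel minors and sets of minimal capacity}\label{sec:capacity}

We quote three theorems. Elementary properties of capacity are taken from \cite[Chapter~5]{Ransford}.

\begin{theorem}[Stahl~\cite{Stahl}]\label{thm:Stahl}
If $f$ is holomorphic near $\infty$, there is an admissible set $S$ with $\cp S=\kappa(f)$ that is contained in every admissible set of capacity $\kappa(f)$.
\end{theorem}

This set is unique, and we call it the \emph{minimal set} of $f$. For a compact set $F\subset\{|s|<\rho\}$, define its Green energy by
\[
h_\rho(F)=\inf_\mu\iint\log\frac{|\rho^2-s\overline{s'}|}{\rho|s-s'|}\,d\mu(s)\,d\mu(s'),
\]
where $\mu$ ranges over the probability measures on $F$.

\begin{theorem}[Gonchar--Rakhmanov--Stahl \cite{GR}; see also \cite{Rakhmanov}]\label{thm:GRS}
Let $f$ be finitely singular and holomorphic in a neighborhood of $\{|s|\ge\rho\}\cup\{\infty\}$. Let $\varepsilon_k$ be the least uniform error on this set in approximating $f$ by rational functions of degree at most $k$. Then
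\[
\lim_{k\to\infty}\varepsilon_k^{1/k}=\inf_F e^{-2h_\rho(F)},
\]
the infimum being over the admissible sets $F\subset\{|s|<\rho\}$.
\end{theorem}

\begin{theorem}[Adamjan--Arov--Krein and Kronecker; see \cite{Peller}]\label{thm:AAK}
Let $H$ be a compact Hankel operator on $\ell^2$, with singular numbers $\sigma_0\ge\sigma_1\ge\cdots$. For each $k$ there is a Hankel operator $H'=[m'_{i+j}]$ such that $\|H-H'\|=\sigma_k$ and $\sum_nm_n's^{-n-1}$ is a rational function of degree at most $k$.
\end{theorem}

The next lemma is a version of Stahl's projection argument.

\begin{lemma}\label{lem:projection}
Suppose that $f$ is holomorphic for $|s|>R_0$ and at $\infty$. Then its minimal set lies in $\{|s|\le R_0\}$. Moreover, if $\kappa(f)>0$ and $\rho>R_0$, every admissible set $F\subset\{|s|<\rho\}$ satisfies
\begin{equation}\label{eq:Green}
e^{-h_\rho(F)}\ge\frac{\rho\,\kappa(f)}{\rho^2+R_0^2}.
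\end{equation}
\end{lemma}
\begin{proof}
Let $\Pi$ be the radial projection of the plane onto $\{|s|\le R_0\}$. Let $F$ be admissible, and write $f_F$ for the continuation of $f$ to the complement of $F$. Define $g=f$ on $\{|s|>R_0\}$ and $g=f_F$ on $\{|s|<R_0\}\setminus F$.

If $|s_0|=R_0$ and $s_0\notin\Pi(F)$, then $F$ misses a truncated sector that contains a neighborhood of $s_0$ and extends to infinity. On the part of this sector outside the disc we have $f_F=f$. Thus $g$ extends holomorphically across $s_0$, and so to the whole complement of $\Pi(F)$. Filling in the bounded complementary components of $\Pi(F)$ gives an admissible set of the same capacity. Hence $\cp\Pi(F)\ge\kappa(f)$.

The map $\Pi$ does not increase Euclidean distances, so $\cp\Pi(F)\le\cp F$. Taking $F=S$ and using the last property in Theorem~\ref{thm:Stahl} proves the first assertion.

In the hyperbolic metric of $\{|s|<\rho\}$, the map $\Pi$ is again the nearest-point projection onto a convex set. It therefore does not increase hyperbolic distances. The kernel defining $h_\rho$ is a decreasing function of that distance. Lift the equilibrium measure $\mu$ of $\Pi(F)$ to $F$ by a Borel section of $\Pi$. This gives
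\[
h_\rho(F)\le\iint\log\frac{\rho^2+R_0^2}{\rho|s-s'|}\,d\mu(s)\,d\mu(s')
=\log\frac{\rho^2+R_0^2}{\rho\,\cp\Pi(F)},
\]
and \eqref{eq:Green} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose $R_0$ so that the series for $f$ converges for $|s|>R_0$ and $E\subset[-R_0,R_0]$. For $R>R_0$, consider the compact Hankel operators
\[
H=[m_{i+j}R^{-i-j}]_{i,j\ge0},\qquad H^+=[m^+_{i+j}R^{-i-j}]_{i,j\ge0}.
\]
The entries of the exterior power $\wedge^rH$ are the $r\times r$ minors of $H$. We compare the Hilbert--Schmidt norms $\|\cdot\|_2$ of $\wedge^rH$ and $\wedge^rH^+$.

\emph{Lower bound.} Put $\rho=R+1$, and let $\sigma_k$ and $H'$ be as in Theorem~\ref{thm:AAK}. The first column of $H-H'$ has norm at most $\sigma_k$. By the Cauchy--Schwarz inequality, for $|s|\ge\rho$,
\[
\Big|f(s)-\sum_{n\ge0}m_n'R^ns^{-n-1}\Big|\le\frac{\sigma_k}{\sqrt{\rho^2-R^2}}\le\sigma_k .
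\]
The subtracted function is rational of degree at most $k$, so $\sigma_k\ge\varepsilon_k$. Theorem~\ref{thm:GRS} and \eqref{eq:Green} give
\[
\liminf_{k\to\infty}\sigma_k^{1/k}\ge\Big(\frac{\rho\,\kappa(f)}{\rho^2+R_0^2}\Big)^2 .
\]
In particular, every $\sigma_k$ is positive. Since $\|\wedge^rH\|_2\ge\sigma_0\cdots\sigma_{r-1}$, we obtain
\begin{equation}\label{eq:lower}
\liminf_{r\to\infty}\|\wedge^rH\|_2^{1/r^2}\ge\frac{\rho\,\kappa(f)}{\rho^2+R_0^2}.
\end{equation}

\emph{Upper bound.} Let $\mu^+$ represent $(m_n^+)$. The operator $\wedge^rH^+$ is positive semidefinite, so its Hilbert--Schmidt norm is at most its trace. Andr\'eief's identity, the Cauchy--Binet formula and Cauchy's determinant give
\begin{align*}
\tr\wedge^rH^+
&=\frac1{r!}\int_{E^r}\det\Big[\frac1{1-y_ky_l/R^2}\Big]_{k,l=1}^r\prod_kd\mu^+(y_k)\\
&=\frac{R^{-r(r-1)}}{r!}\int_{E^r}\frac{\prod_{k<l}(y_k-y_l)^2}{\prod_{k,l}(1-y_ky_l/R^2)}\prod_kd\mu^+(y_k).
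\end{align*}
The capacity of $E$ equals its transfinite diameter. Therefore
\begin{equation}\label{eq:upper}
\limsup_{r\to\infty}\|\wedge^rH^+\|_2^{1/r^2}\le\frac{R\,\cp E}{R^2-R_0^2}.
\end{equation}

As $R\to\infty$, the ratio of the right-hand sides of \eqref{eq:lower} and \eqref{eq:upper} tends to $\kappa(f)/\cp E$. Fix $R$ so that this ratio exceeds $C$. For every large $r$ we then have $\|\wedge^rH\|_2>C^{r^2}\|\wedge^rH^+\|_2$. The same inequality must hold for the moduli of at least one pair of corresponding entries. These two entries carry the same power of $R$, which cancels.
\end{proof}

\section{Bessel products and their monodromy}\label{sec:Bessel}

Fix $a,b\ge1$. At $t=t_0=a^2/b^2$, the two groups of steps in~\eqref{eq:Wab} have the same total length. We scale this length to $1$ by putting
\begin{equation}\label{eq:m}
m_n=a^{-2n}W_n^{a,b}(-t_0),\qquad m_n^+=a^{-2n}W_n^{a,b}(t_0),\qquad f(s)=\sum_{n\ge0}m_ns^{-n-1}.
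\end{equation}
By Lemma~\ref{lem:moments}, the $m_n^+$ are the moments of a probability measure on $[0,4]$, an interval of capacity $1$. Our aim is to prove that $\kappa(f)>1$.

By~\eqref{eq:generating},
\begin{equation}\label{eq:phi}
\varphi(z):=\cI(z/a)^a\,\cI(iz/b)^b=\sum_{n\ge0}m_n\frac{(z^2/4)^n}{n!\,(\theta+1)_n}.
\end{equation}
We have $|\varphi(z)|\le e^{|\Re z|+|\Im z|}\le e^{\sqrt2|z|}$. Cauchy's estimate on $|z|=\sqrt2\,n$ gives $|m_n|\le2^nn^{O(1)}$, so $f$ is holomorphic for $|s|>2$. Let $S\subset\{|s|\le2\}$ be its minimal set. From now on $f$ also denotes the continuation to the complement of $S$.

The function $\cI(\sqrt s\,z)$ is entire in $s$. Termwise integration on a large circle, followed by Cauchy's theorem, gives
\begin{equation}\label{eq:inversion}
\varphi(z)=\frac1{2\pi i}\oint f(s)\,\cI(\sqrt s\,z)\,ds .
\end{equation}
The integral may be taken over any cycle in $\C\setminus S$ that winds once around each point of $S$. Such a cycle can be chosen in any neighborhood of $S$.

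\subsection{A differential equation}
Put
\[
u=\frac{\cK(z/a)}{\cI(z/a)},\qquad v=\frac{\cK(iz/b)}{\cI(iz/b)},\qquad i=e^{\pi i/2},
\]
and let
\[
\mathcal V=\{\varphi\cdot Q(u,v):Q\text{ a polynomial},\ \deg_uQ\le a,\ \deg_vQ\le b\}.
\]
This is the span of all products of $a$ solutions of one rescaling of~\eqref{eq:Bessel} and $b$ solutions of another. Both rescaled equations are defined over the differential field $(\C(z^2),\vartheta)$. Their symmetric product is a linear differential operator over that field whose solution space is exactly $\mathcal V$; see \cite[Chapter~2]{vdPS}. After clearing denominators, we write it as
\[
\mathcal L=\sum_{k\ge0}z^{2k}p_k(\vartheta),
\]
with finitely many nonzero polynomials $p_k$.

\begin{lemma}\label{lem:ODE}
The function $f$ is finitely singular. Moreover, let $\Gamma$ be a piecewise smooth closed curve in $\C\setminus(S\cup\{0\})$ along which $\log s$ has a single-valued branch. Then, for every solution $Z$ of \eqref{eq:Bessel},
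\[
\oint_\Gamma f(s)\,Z(\sqrt s\,z)\,ds\in\mathcal V .
\]
\end{lemma}
\begin{proof}
For $B(s,z)=Z(\sqrt s\,z)$, equation~\eqref{eq:Bessel} gives
\[
\vartheta B=2s\partial_sB,\qquad z^2B=\mathcal DB,\qquad \mathcal D=4\big(s\partial_s^2+(\theta+1)\partial_s\big).
\]
Hence $\mathcal LB=\mathcal MB$, where $\mathcal M=\sum_kp_k(2s\partial_s)\mathcal D^k$. This operator has polynomial coefficients and does not depend on $Z$. Its $k$th term is homogeneous of degree $-k$ in $s$. In particular, $\mathcal M\ne0$.

Let $\mathcal M^*$ be the formal adjoint. Apply $\mathcal L$ to \eqref{eq:inversion} on a large circle and integrate by parts. Since $\mathcal L\varphi=0$,
\[
\oint(\mathcal M^*f)(s)\,\cI(\sqrt s\,z)\,ds=0 .
\]
All Taylor coefficients of $\cI(\sqrt s\,z)$ in $z^2$ are nonzero multiples of powers of $s$. Thus the Laurent series of $\mathcal M^*f$ at infinity contains no negative power of $s$. By homogeneity it contains no other power either. Therefore $\mathcal M^*f=0$, and $f$ is finitely singular.

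This equation persists throughout the complement of $S$. The same integration by parts along $\Gamma$ shows that $\mathcal L$ annihilates the displayed integral.
\end{proof}

\begin{lemma}[Growth on two rays]\label{lem:growth}
Let $g=\varphi\cdot Q(u,v)\in\mathcal V$ with $Q\ne0$. Let $u^j$ and $v^l$ be the highest powers of $u$ and $v$ that divide $Q$. Then
\begin{equation}\label{eq:growth}
\limsup_{y\to+\infty}\frac{\log|g(y)|}y=1-\frac{2j}a,\qquad
\limsup_{y\to+\infty}\frac{\log|g(e^{-\pi i/2}y)|}y=1-\frac{2l}b .
\end{equation}
In particular, each element of $\mathcal V$ determines its polynomial $Q$ uniquely.
\end{lemma}
\begin{proof}
Write
\[
g(z)=\sum_{k=j}^a\cI(z/a)^{a-k}\cK(z/a)^k\,G_k\big(\cI(iz/b),\cK(iz/b)\big),
\]
where the $G_k$ are binary forms of degree $b$ and $G_j\ne0$. Put $A=(a+b)(\theta+\frac12)$. By~\eqref{eq:asymptotics}, there are nonzero constants $c,c',c''$ with
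\[
y^Ae^{-(1-2j/a)y}g(y)=c\,G_j\big(c'\cos(y/b-\delta),\,c''e^{-iy/b}\big)+o(1).
\]
The main term is periodic. It is not identically zero, because the ratio of the two arguments takes infinitely many values. This proves the first formula. On the ray $z=e^{-\pi i/2}y$, the argument $iz/b$ is positive and $z/a$ is imaginary. Exchanging the two groups of factors proves the second.
\end{proof}

\subsection{Loops that enclose no singularity}
Consider the domains
\[
\Omega_1=\{w^2:\Re w>0,\ \Im w>-1\},\qquad
\Omega_2=\{w^2:\Im w>0,\ \Re w>-1\}.
\]
Each is simply connected, omits $0$, and contains the open upper half-plane. On each we take $\sqrt s=w$, with $|\arg w|<\pi/2$ on $\Omega_1$ and $0<\arg w<\pi$ on $\Omega_2$.

\begin{proposition}\label{prop:loops}
Assume \eqref{eq:H}. No connected component of $S$ is contained in $\Omega_1$, and none is contained in $\Omega_2$.
\end{proposition}
\begin{proof}
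Suppose that a component lies in one of these domains. In a compact set, a component is the intersection of its relatively open and closed neighborhoods. Covering a small such neighborhood by squares produces a polygonal Jordan curve $\Gamma$ in the same domain, disjoint from $S$, that surrounds the component. Set
\[
\psi(z)=\oint_\Gamma f(s)\,\cK(\sqrt s\,z)\,ds,\qquad
\chi(z)=\oint_\Gamma f(s)\,\cI(\sqrt s\,z)\,ds .
\]
By Lemma~\ref{lem:ODE}, $\psi=\varphi\cdot Q(u,v)$ for some $Q$. We claim that $Q=0$.

Assume otherwise, and let $j,l$ be as in Lemma~\ref{lem:growth}. The estimate for $\cK$ in \eqref{eq:asymptotics} applies uniformly for $s\in\Gamma$ on both rays. It gives
\[
1-\frac{2j}a\le-\min_\Gamma\Re\sqrt s,\qquad 1-\frac{2l}b\le-\min_\Gamma\Im\sqrt s .
\]
Consequently,
\begin{equation}\label{eq:divisibility}
j>a/2,\ l\ge1\quad\text{if }\Gamma\subset\Omega_1,\qquad\qquad
l>b/2,\ j\ge1\quad\text{if }\Gamma\subset\Omega_2 .
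\end{equation}
In either case $uv$ divides $Q$.

Let $T$ denote continuation from $z$ to $e^{\pi i}z$. It fixes $\varphi$ and $\chi$. By~\eqref{eq:monodromy}, it sends $(u,v)$ to $(\lambda u+\gamma,\lambda v+\gamma)$, and
\begin{equation}\label{eq:Tpsi}
T\psi=\lambda\psi+\gamma\chi .
\end{equation}
Thus $(T-1)(T-\lambda)\psi=0$. By the uniqueness in Lemma~\ref{lem:growth},
\begin{equation}\label{eq:TQ}
(T-1)(T-\lambda)Q=0,
\end{equation}
where $T$ now acts on polynomials by the affine substitution above. There are three cases.

\emph{The parameter $\theta$ is an integer.} Then $\lambda=1$. For every $c\ne0$, equation \eqref{eq:TQ} says that the polynomial $x\mapsto Q(x,x+c)$ has zero second difference with step $\gamma$. It therefore has degree at most one. It vanishes at $x=0$ and $x=-c$, so it is zero. Hence $Q=0$.

\emph{The parameter $\theta$ is irrational.} Decompose $Q$ into homogeneous parts about the fixed point of the substitution. The operator in \eqref{eq:TQ} multiplies the part of degree $k$ by $(\lambda^k-1)(\lambda^k-\lambda)$, which is nonzero for $k\ge2$. Hence $Q$ has total degree at most one. Since $uv$ divides $Q$, we get $Q=0$.

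\emph{We have $a,b\le2$ and $\theta>0$.} By \eqref{eq:divisibility}, either $Q=u^aQ_1(v)$ or $Q=v^bQ_1(u)$, with $\deg Q_1\ge1$. As $z\downarrow0$, both $|u|$ and $|v|$ are of exact order $z^{-2\theta}$, while $\varphi\to1$. Therefore $|\psi(z)|\ge cz^{-4\theta}$ for some $c>0$. The integral defining $\psi$ is $O(z^{-2\theta})$, a contradiction.

This proves the claim. Now $\psi=0$, and \eqref{eq:Tpsi} gives $\chi=0$. Thus $\oint_\Gamma s^nf(s)\,ds=0$ for every $n\ge0$. The Cauchy integral of $f$ over $\Gamma$ consequently vanishes outside $\Gamma$, and inside it provides a holomorphic extension of $f$ from a neighborhood of $\Gamma$. Removing from $S$ its points inside $\Gamma$ leaves an admissible proper subset of $S$. This contradicts Theorem~\ref{thm:Stahl}.
\end{proof}

\section{The minimal set of a random flight}\label{sec:minimal}

We keep the notation of Section~\ref{sec:Bessel}. The $m_n$ are real, so uniqueness of the minimal set shows that $S$ is invariant under complex conjugation. We find two continua in $S$. The first already has capacity at least $1$, and the second makes the inequality strict.

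\begin{lemma}\label{lem:first}
Assume \eqref{eq:H}. Some component $S_1$ of $S$ contains $2i$, $-2i$, and a real point.
\end{lemma}
\begin{proof}
For $y>0$ we have
\[
\big|\cI(\sqrt s\,e^{-\pi i/4}y)\big|\le\exp\Big(y\sqrt{(|s|+\Im s)/2}\Big).
\]
On the disc $|s|\le2$, the quantity $(|s|+\Im s)/2$ is less than $2$ except at $s=2i$. Suppose that $2i\notin S$. Taking the cycle in \eqref{eq:inversion} close to $S$ gives $\varphi(e^{-\pi i/4}y)=O(e^{cy})$ for some $c<\sqrt2$. However, \eqref{eq:asymptotics} and \eqref{eq:phi} show that $|\varphi(e^{-\pi i/4}y)|$ is of exact order $y^{-A}e^{\sqrt2y}$, with $A=(a+b)(\theta+\frac12)$. Hence $2i\in S$.

By Proposition~\ref{prop:loops}, the component $S_1$ of $2i$ is not contained in the open upper half-plane. It therefore meets $\R$. It then meets its conjugate component, and so equals it.
\end{proof}

\begin{lemma}\label{lem:second}
Assume \eqref{eq:H} and $b\ge2$. Some component $S_2$ of $S$ contains a point $s_*$ with $\Re s_*>0$ and also meets the imaginary axis. If $b$ is even, $s_*$ may be chosen real with $s_*\ge1$.
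\end{lemma}
\begin{proof}
Choose an integer $k$ with $0<k<b$, taking $k=b/2$ if $b$ is even. Put $\beta=1-2k/b$, so that $|\beta|<1$. With $A$ as above, the integral
\[
\Lambda(\zeta)=\int_0^\infty y^A\varphi(y)e^{-\zeta y}\,dy
\]
is holomorphic for $\Re\zeta>1$. By~\eqref{eq:asymptotics},
\[
y^Ae^{-y}\varphi(y)=c\cos^b(y/b-\delta)+O(1/y),\qquad c>0 .
\]
The function $e^{i\beta y}$ occurs in this trigonometric polynomial with the nonzero coefficient $c\,2^{-b}\binom bke^{-i(b-2k)\delta}$. That coefficient is the limit of $\eta\Lambda(1+i\beta+\eta)$ as $\eta\downarrow0$. Thus $\Lambda$ is unbounded along the ray
\[
L=\{x+i\beta:x\ge1\}
\]
near its endpoint.

Consider the compact set $X=\{\xi w: w^2\in S,\ -1\le\xi\le1\}$. We claim that it meets $L$. For large $\Re\zeta$, equations \eqref{eq:IK} and \eqref{eq:inversion} give
\begin{equation}\label{eq:Laplace}
\Lambda(\zeta)=\frac{\Gamma(A+1)}{2\pi i}\oint f(s)\int(\zeta-\xi\sqrt s)^{-A-1}\,d\nu(\xi)\,ds ,
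\end{equation}
with the principal power. The choice of $\sqrt s$ is immaterial because $\nu$ is symmetric. If $X\cap L=\varnothing$, take the cycle so close to $S$ that all points $\xi\sqrt s$ stay at positive distance from $L$. Then $\zeta-\xi\sqrt s\notin(-\infty,0]$ for all $\zeta$ in a neighborhood of $L$. The right-hand side of \eqref{eq:Laplace} is holomorphic there, including at $1+i\beta$. This contradicts the unboundedness of $\Lambda$.

Hence $S$ contains a point $s_*=(x+i\beta)^2/\xi^2$ with $x\ge1$ and $0<|\xi|\le1$. Its real part is positive, and it lies in $[1,\infty)$ when $\beta=0$. Let $S_2$ be its component.

If $\Re s>0$ and $|s|\le2$, the principal root $w=\sqrt s$ satisfies $|\Im w|<\Re w$ and $|w|^2\le2$. So $|\Im w|<1$ and $s\in\Omega_1$. Proposition~\ref{prop:loops} therefore prevents $S_2$ from lying in the open right half-plane.
\end{proof}

\begin{theorem}[Excess capacity]\label{thm:excess}
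Assume \eqref{eq:H} and $(a,b)\ne(1,1)$. Then $\kappa(f)>1$. If $a=b$ is even, then $\kappa(f)\ge\sqrt5/2$.
\end{theorem}
\begin{proof}
Exchanging $a$ and $b$ replaces $m_n$ by $(-1)^nm_n$, and hence $S$ by $-S$. We may therefore assume that $b\ge2$.

A continuum containing $\pm2i$ has capacity at least $1$. Equality holds only for the segment $Y=[-2i,2i]$, by the equality case of Koebe's theorem \cite[Chapter~1]{Pommerenke}. If $S_1\ne Y$, we are done.

Otherwise $S\supset Y$. Lemma~\ref{lem:second} shows that $S\setminus Y$ contains a nondegenerate continuum, so it is not polar. Suppose that $\cp S=\cp Y$. The difference of the Green functions of the complements of $Y$ and $S$, with pole at infinity, is nonnegative and harmonic off $S$. It vanishes at infinity, and hence identically. But at quasi-every point of $\partial S\setminus Y$ the second Green function tends to zero, while the first is positive. This contradiction proves $\cp S>1$.

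Now let $a=b$ be even. Then $\varphi(iz)=\varphi(z)$, so the odd moments vanish and $S=-S$. Thus $S$ is the full preimage of $S'=\{s^2:s\in S\}$, and $\cp S=(\cp S')^{1/2}$. The continuous function $\Re s^2$ takes all values in $[-4,0]$ on $S_1$ and all values in $[0,1]$ on $S_2$. Orthogonal projection does not increase capacity. Hence $\cp S'\ge\cp[-4,1]=5/4$.
\end{proof}

\begin{remark}[The two-step flight]
For $a=b=1$, formula~\eqref{eq:twostep} gives $m_n=\int(2i\xi)^n\,d\nu(\xi)$. The segment $[-2i,2i]$ is then admissible, and Lemma~\ref{lem:first} gives $\kappa(f)=1$. The Narayana polynomials thus satisfy \eqref{eq:necessary} with equality at $t=-1$, for $E=[0,4]$. A third step creates an intermediate frequency in $\cos^b(y/b-\delta)$, and the corresponding singularity increases the capacity.
\end{remark}

\section{Proofs of the main theorems and the Narayana transformation}\label{sec:consequences}

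\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:criterion} to the sequences in \eqref{eq:m}, with $E=[0,4]$. Its hypotheses follow from Lemma~\ref{lem:moments}, Lemma~\ref{lem:ODE} and Theorem~\ref{thm:excess}, for any $C\in(1,\kappa(f))$. The factors $a^{-2n}$ multiply corresponding minors of the two Hankel matrices by the same positive number. This proves the strict inequality in \eqref{eq:violation}. Lemma~\ref{lem:moments} gives $M(t_0)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $N=1$, the entries are monomials and every minor of order at least two vanishes. For $N=2$, each minor is a homogenization of the corresponding minor for $P_n^{(\theta)}(t)$, so \cite[Theorem~1.2]{ZengClassical} applies.

For $N\ge3$, substitute $x_1=1$, $x_2=x_3=t$, and $x_j=0$ for $j>3$. This preserves nonnegativity of coefficients and produces $W_n^{1,2}(t)$. The pair $(1,2)$ satisfies \eqref{eq:H} for every $\theta$, so Theorem~\ref{thm:main} gives a minor with a negative coefficient.
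\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
The Domb polynomials are the case $\theta=0$, $a=b=2$, of Theorem~\ref{thm:main}. In the general statement, set the first indeterminate equal to $1$ and all the others equal to $t$. This gives $W_n^{a,b}(t)$ with $a=a_1$ and $b=a_2+\cdots+a_d$. Theorem~\ref{thm:main} applies unless $a=b=1$, and that case is covered by Theorem~\ref{thm:generic}.
\end{proof}

The \emph{Narayana transformation} sends a polynomial sequence $(g_k(t))$ to the sequence with terms $\sum_kK_{n,k}^{(\theta)}g_k(t)$. It preserves strong $t$-log-convexity, that is, coefficientwise nonnegativity of the Hankel minors of order at most two. This was proved by Zhu and Sun~\cite{ZhuSun} for the classical Narayana kernels, and by Zeng \cite[Theorem~1.3]{ZengClassical} for every $\theta\ge0$. The statement in all orders is false.

\begin{corollary}\label{cor:transformation}
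For no $\theta\ge0$ does the Narayana transformation preserve coefficientwise Hankel total positivity. The sequence
\[
\sum_{k=0}^nK_{n,k}^{(\theta)}P_k^{(\theta)}(1)\,t^k\qquad(n\ge0)
\]
is strongly $t$-log-convex, and is a Stieltjes moment sequence for each $t\ge0$. Nevertheless, it has a Hankel minor with a negative coefficient in every sufficiently large order.
\end{corollary}
\begin{proof}
Each Hankel minor of the input $g_k(t)=P_k^{(\theta)}(1)t^k$ is a monomial, with a nonnegative coefficient by Lemma~\ref{lem:moments}. The output is $W_n^{1,2}(t)$. The three assertions follow from Zeng's preservation theorem, Lemma~\ref{lem:moments} and Theorem~\ref{thm:main}, respectively.
\end{proof}

At $\theta=0$ this sequence is $\sum_k\binom nk^2\binom{2k}kt^k$. At $\theta=1$ it is the type~$A$ Narayana transform of the Catalan numbers $C_{k+1}$, weighted by $t^k$.

\begin{remark}[Consequence for deformations]
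Nonnegativity of the coefficients of a fixed minor passes to limits. Suppose that a family of polynomial sequences converges coefficientwise, as $q\uparrow1$, to \eqref{eq:W} with $N\ge3$. By Theorem~\ref{thm:generic}, its members fail to be coefficientwise Hankel-totally positive for all $q$ sufficiently close to $1$. Hence the Hankel theorem for affine Rogers moments in~\cite{ZengRogers} has no multivariate version with this classical limit.
\end{remark}

\section{Further directions}

Theorem~\ref{thm:generic} is complete in $\theta$ and $N$. The following questions remain.

\begin{enumerate}[label=(\arabic*)]
\item Can hypothesis \eqref{eq:H} be removed from Theorem~\ref{thm:main}? It enters only through Proposition~\ref{prop:loops}. For rational nonintegral $\theta$, the number $\lambda$ is a root of unity other than $1$, and \eqref{eq:TQ} no longer bounds the degree of $Q$. The missing cases include flights in $\R^3$ with $\max(a,b)\ge3$.

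\item What is the least order of a Domb Hankel minor with a negative coefficient? Can the minors in \eqref{eq:violation} always be chosen to be leading principal minors?

\item Is $W_n^{a,b}(t_1+y)$ coefficientwise Hankel-totally positive in $y$ for some fixed $t_1>0$? Theorem~\ref{thm:criterion} gives a test at every complex $y$. The same test applies to other holonomic families, including shifts of the generalized Ap\'ery polynomials in~\cite{WangZhu}.

\item Under what additional hypotheses does a strict form of \eqref{eq:necessary} imply coefficientwise positivity of the leading Hankel determinants of large order? Such a converse would give a method for sequences that have no usable continued fraction.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BSV} J.~M. Borwein, A.~Straub and C.~Vignat, Densities of short uniform random walks in higher dimensions, \emph{J. Math. Anal. Appl.} \textbf{437} (2016), 668--707.

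\bibitem{DouRen} D.~Q.~J. Dou and A.~X.~Y. Ren, The $q$-log-convexity of Domb's polynomials, arXiv:1308.2961.

\bibitem{GR} A.~A. Gonchar and E.~A. Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, \emph{Math. USSR-Sb.} \textbf{62} (1989), 305--348.

\bibitem{Kingman} J.~F.~C. Kingman, Random walks with spherical symmetry, \emph{Acta Math.} \textbf{109} (1963), 11--53.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{Parfenov} O.~G. Parfenov, Estimates of the singular numbers of the Carleson imbedding operator, \emph{Math. USSR-Sb.} \textbf{59} (1988), 497--514.

\bibitem{Peller} V.~V. Peller, \emph{Hankel Operators and Their Applications}, Springer, New York, 2003, Chapters 1 and 4.

\bibitem{PSZ} M.~P\'etr\'eolle, A.~D. Sokal and B.-X. Zhu, Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity, \emph{Mem. Amer. Math. Soc.} \textbf{291} (2023); arXiv:1807.03271.

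\bibitem{Polya} G.~P\'olya, \"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe, \emph{Math. Ann.} \textbf{99} (1928), 687--706.

\bibitem{Pommerenke} Ch.~Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{vdPS} M.~van der Put and M.~F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, Berlin, 2003.

\bibitem{Rakhmanov} E.~A. Rakhmanov, The Gonchar--Stahl $\rho^2$-theorem and associated directions in the theory of rational approximations of analytic functions, \emph{Sb. Math.} \textbf{207} (2016), 1236--1266.

\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Sokal} A.~D. Sokal, Coefficientwise total positivity (via continued fractions) for some Hankel matrices of combinatorial polynomials, lecture at the S\'eminaire de Combinatoire Philippe Flajolet, Paris, 2014.

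\bibitem{Stahl} H.~Stahl, Extremal domains associated with an analytic function I, II, \emph{Complex Variables Theory Appl.} \textbf{4} (1985), 311--324, 325--338.

\bibitem{WangZhu} Y.~Wang and B.-X. Zhu, Log-convex and Stieltjes moment sequences, \emph{Adv. in Appl. Math.} \textbf{81} (2016), 115--127.

\bibitem{ZengClassical} J.~Zeng, Continuous Narayana interpolations: Hankel total positivity and log-convexity preservation, arXiv:2610.19548.

\bibitem{ZengRogers} J.~Zeng, Two $q$-deformations of Narayana polynomials: Rogers moments, Hankel positivity, and $q$-Narayana kernels, arXiv preprint, October 2026, revised November 2026.

\bibitem{ZhuSun} B.-X. Zhu and H.~Sun, Linear transformations preserving the strong $q$-log-convexity of polynomials, \emph{Electron. J. Combin.} \textbf{22} (2015), no.~3.

\end{thebibliography}
\end{document}
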